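\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\pO}{\partial\Omega}
\newcommand{\CS}{\mathcal S}
\newcommand{\CR}{\mathcal R}
\newcommand{\CH}{\mathcal H_+}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CT}{\mathcal T}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\title{\bf The boundary trace of positive solutions of quasilinear Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
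\maketitle

\noindent{\small {\bf Abstract}
We construct a boundary trace for all nonnegative solutions of $-\Delta_pu+|\nabla u|^q=0$ in a bounded $C^2$ domain of $\R^N$, for every $p>1$ and every subcritical exponent $p-1<q<q_*$. The trace consists of a closed set of strong singularities and of a regular part, which is a Radon measure if $p=2$ and is built from $p$-harmonic functions in general. Solutions without strong singularities correspond bijectively to nonnegative $p$-harmonic functions. Every admissible trace belongs to exactly one $\sigma$-moderate solution, and any solution with that trace lies between this one and a constant multiple of it. The two coincide if the regular part is finite or if $N=2$, so that in the plane the classification is complete. The same results hold for $-\Delta_pu+u^s=0$.}

\tableofcontents

\section{Introduction}

Let $N\ge2$, $p>1$, $p-1<q<p$, and let $\Om\subset\R^N$ be a bounded $C^2$ domain. Our subject is the set of all nonnegative functions $u\in C^1(\Om)$ such that
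\begin{equation}\label{HJ}
-\Delta_pu+|\nabla u|^q=0\qquad\text{in }\Om,
\end{equation}
where $\Delta_pu={\rm div}(|\nabla u|^{p-2}\nabla u)$ and nothing is prescribed on $\pO$. We ask two questions.\smallskip

\noindent{\bf Q-1}- Does every solution have a boundary trace?\smallskip

\noindent{\bf Q-2}- Which traces occur, and does the trace determine the solution?\medskip

Our arguments apply equally to $-\Delta_pu+u^s=0$ with $s>p-1$, so we work with
\begin{equation}\label{E}
-\Delta_pu+H(u,\nabla u)=0,\qquad H(u,\nabla u)=a|\nabla u|^q+bu^s,\qquad s=\frac q{p-q},
\end{equation}
where $a,b\ge0$ and $a+b>0$. A {\it solution} is always a nonnegative $C^1$ weak solution of \eqref{E}, in $\Om$ unless another domain is named.

For $p=2$ these questions are approached through the Riesz-Herglotz theorem, and the following results are classical.\smallskip

\noindent{\bf 1}- If $1<s<\frac{N+1}{N-1}$, the nonnegative solutions of $\Delta u=u^s$ correspond bijectively to the pairs $(\CS,\mu)$, where $\CS\subset\pO$ is closed and $\mu$ is a nonnegative Radon measure on $\pO\setminus\CS$. This is due to Le Gall \cite{LG} for $N=s=2$ and to Marcus and V\'eron \cite{MV} in general.\smallskip

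\noindent{\bf 2}- Every positive solution of $\Delta u=|\nabla u|^q$ has a trace $(\CS,\mu)$, and for $1<q<\frac{N+1}N$ every pair with $\CS\ne\pO$ occurs. This is due to Nguyen-Phuoc and V\'eron \cite{NV}, who prove uniqueness for isolated singularities and leave it open for general measures. Mixed absorption terms are studied in \cite{MN}.\medskip

For $p\neq2$ the works we know of concern one singular boundary point \cite{BBV,BoV,BGV2}. There is a unique $\beta_*>0$ for which $\R^N_+$ carries a positive $p$-harmonic function $\Psi_*(x)=|x|^{-\beta_*}\psi_*(x/|x|)$ vanishing on $\partial\R^N_+\setminus\{0\}$, see \cite{PV}. Put
\[
\beta_q=\frac{p-q}{q+1-p},\qquad q_*=p-\frac{\beta_*}{\beta_*+1}.
\]
The condition $q<q_*$ means $\beta_q>\beta_*$, or $s<p-1+p/\beta_*$. For $p\le N$, Bidaut-V\'eron, Garcia-Huidobro and V\'eron \cite{BGV2} showed that a boundary point is removable for \eqref{HJ} if $q>q_*$. When $\pO$ is flat near the point or $p=N$, they also proved removability for $q=q_*$ and classified the isolated singularities for $q<q_*$.

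To go beyond one point, we need a replacement for measures. If $2\ne p\le N$ then $\beta_*\ne N-1$ by \cite[Theorem A]{BGV2}, so the integral of $\Psi_*$ over $\{x_N=t,\,|x'|<1\}$ tends to $0$ or to $\infty$ as $t\to0$. Moreover, for $p\ne2$ there are bounded $p$-harmonic functions which have boundary limits almost nowhere \cite{Wo,Le1}. We therefore define only what it means for two functions to have the same boundary values.

Let $d(x)=\dist(x,\pO)$, and let $\CH$ be the cone of nonnegative $p$-harmonic functions in $\Om$.\medskip

\noindent{\bf Definition} {\it Let $O\subset\pO$ be relatively open and let $u,v\in C(\Om)$ be nonnegative. We write $u\preceq v$ on $O$ if, for all $\lambda>1$ and $\eta>0$, each point of $O$ is the center of a ball $B$ such that
\begin{equation}\label{def}
\int_{B\cap\Om}\left(\frac{(u-\lambda v-\eta)_+}{d}\right)^pdx<\infty .
\end{equation}
We write $u\simeq v$ if $u\preceq v$ and $v\preceq u$. A $p$-trace on $O$ is the class, for the relation $\simeq$ on $O$, of a function which near each point of $O$ is equivalent to some element of $\CH$. The set of $p$-traces is denoted by $\CT(O)$. A $p$-trace $\tau$ is finite if $\tau\preceq h$ on $O$ for a single $h\in\CH$.}\medskip

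The relation $\preceq$ is local and transitive, and it holds if $(u-v)_+\to0$ on $O$. In particular every nonnegative continuous function on $O$ defines a $p$-trace. For $p=2$, two Poisson integrals are equivalent on $O$ exactly when their measures agree on $O$. In that case $p$-traces are Radon measures and finite $p$-traces are finite measures.

Let $\xi^t$ be the point at distance $t$ from $\xi\in\pO$ on the inner normal. Our first result answers Q-1.

\begin{thm}\label{A}
Let $p-1<q<q_*$. There exist $\ep_0,r_0>0$, depending only on the equation and on $\Om$, such that for every solution $u$ and every $\xi\in\pO$ exactly one of the following holds:\smallskip

\noindent(i) $u(\xi^t)\ge\ep_0t^{-\beta_q}$ for all $0<t\le r_0$;\smallskip

\noindent(ii) $u\simeq h$ near $\xi$ for some $h\in\CH$.
\end{thm}

The points of type (i) form a closed set $\CS(u)$. On $\CR(u)=\pO\setminus\CS(u)$ the class $\tau(u)$ of $u$ is a $p$-trace. We call $(\CS(u),\tau(u))$ the {\it boundary trace} of $u$.

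In analogy with \cite{DK}, a solution is {\it moderate} if it is dominated by an element of $\CH$, and {\it $\sigma$-moderate} if it is an increasing limit of moderate solutions. The next theorem is the quasilinear form of the Dirichlet problem with measure data.

\begin{thm}\label{B}
Let $p-1<q<q_*$. For each $h\in\CH$ there is exactly one solution $u_h$ such that $u_h\simeq h$ on $\pO$. The map $h\mapsto u_h$ is an order isomorphism from $\CH$ onto the set of moderate solutions. A solution $u$ is moderate if and only if $\CS(u)=\emptyset$.
\end{thm}

A pair $(\CS,\tau)$ is {\it admissible} if $\CS\subset\pO$ is closed, $\tau\in\CT(\pO\setminus\CS)$, and $\CS\ne\pO$ in case $b=0$.

\begin{thm}\label{C}
Let $p-1<q<q_*$. The trace of any solution is admissible. Each admissible pair $(\CS,\tau)$ is the trace of exactly one $\sigma$-moderate solution $u_{\CS,\tau}$, and this is the smallest solution with that trace.
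\end{thm}

By the removability results of \cite{BGV2}, Theorems \ref{B} and \ref{C} do not extend to $q\ge q_*$. Our last theorem classifies arbitrary solutions.

\begin{thm}\label{D}
Let $p-1<q<q_*$ and let $u$ be a solution with trace $(\CS,\tau)$. Then $u_{\CS,\tau}\le u\le Cu_{\CS,\tau}$ for some constant $C=C(u)$. Furthermore $u=u_{\CS,\tau}$ in each of the following cases:\smallskip

\noindent(i) $\tau$ is finite;\smallskip

\noindent(ii) $N=2$, or more generally the strong comparison principle holds for $p$-harmonic functions in dimension $N$.
\end{thm}

The strong comparison principle asserts that two ordered $p$-harmonic functions in a domain coincide if they agree at one point. It is clear for $p=2$ and was proved by Manfredi \cite{Ma} for $N=2$. Hence {\it in the plane, for every $p>1$, the trace is a bijection from the set of all solutions onto the set of admissible pairs}. In any dimension, (i) shows for instance that for each closed set $\CS\subsetneq\pO$ there is exactly one solution which is strongly singular on $\CS$ and vanishes on the rest of the boundary.

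One case of uniqueness is not settled here: $N\ge3$, $p\ne2$ and $\tau$ not finite. There the strong comparison principle is an open problem, and we obtain uniqueness only among $\sigma$-moderate solutions, together with the two-sided estimate.\smallskip

The main tool is Proposition \ref{key}: if the integrals \eqref{def} are finite, they obey an a priori bound. This makes $\preceq$ stable under limits and blow-ups, although the functions themselves may have infinite energy and no boundary limits. The proof iterates over the level sets of a quotient and does not linearize the equation. Such an iteration appears in Hara's recent proof of the boundary Harnack principle \cite{Ha}, for functions which vanish on the boundary. The splitting of the trace into a singular and a regular part follows \cite{MV,NV}. Appendix II adapts a translation argument of Barles and Busca \cite{BB}, the doubling of variables of Ishii and Lions \cite{IL}, and Caffarelli's sup-convolutions with variable radius \cite{Ca}.

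\section{A priori estimates}

From now on $p-1<q<q_*$. We write $\beta=\beta_q$ and $\sigma=q+1-p\in(0,1)$, so that
\[
(\beta+1)\sigma=1,\qquad s+1-p=p/\beta>\sigma .
\]
We fix $x_0\in\Om$ and $\gamma\in(\beta_*,\beta)$, and we set $\Om_\delta=\{x\in\Om:d(x)>\delta\}$.

A {\it model domain} is $\R^N_+$, or the image under a similarity of some $\Om_\delta$ with $\delta\ge0$ small. When we work in a model domain $D$, the letter $d$ and the relation $\preceq$ refer to $\partial D$. Hardy's inequality
\begin{equation}\label{hardy}
\int_D|\varphi|^pd^{-p}dx\le C\int_D|\nabla\varphi|^pdx\qquad\forall\varphi\in W^{1,p}_0(D)
\end{equation}
holds with one constant for all model domains, since their complements are uniformly fat \cite{Le2}.

\subsection{Interior estimates}

The Harnack inequality \cite{Tr} and the regularity theory \cite{To} give the following: if $z\in C^1(B_1)$ is nonnegative and $|\Delta_pz|\le L(|\nabla z|^{p-1}+z^{p-1})$, then
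\begin{equation}\label{reg}
\|z\|_{C^{1,\alpha_0}(B_{1/2})}\le Cz(0),
\end{equation}
where $C$ and $\alpha_0>0$ depend on $N,p,L$.

\begin{lemma}\label{int}
Every solution in a model domain satisfies
\begin{equation}\label{KO}
|\nabla u|\le Cd^{-\beta-1},\qquad\text{and}\quad u\le Cd^{-\beta}\ \text{ if }b>0,
\end{equation}
\begin{equation}\label{grad}
|\nabla u|\le C\frac ud,\qquad 0\le\Delta_pu\le C(ud^\beta)^\sigma\frac{u^{p-1}}{d^p},
\end{equation}
where $C$ depends only on $N,p,q,a,b$.
\end{lemma}

\begin{proof}
For $b=0$, \eqref{KO} is the gradient estimate of \cite{BGV1} (if $p>N$, add dummy variables). For $b>0$ the bound on $u$ is the Keller-Osserman estimate \cite{Va}. The bound on $\nabla u$ then follows from \cite{To} and the invariance of \eqref{E} under $u\mapsto r^\beta u(r\,\cdot)$. By \eqref{KO}, $H(u,\nabla u)\le C(|\nabla u|^{p-1}/d+u^{p-1}/d^p)$, so \eqref{reg} yields $|\nabla u|\le Cu/d$. Inserting this in $H$ gives the last inequality.
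\end{proof}

Nonnegative $p$-harmonic functions also satisfy \eqref{grad}. Functions of either kind are therefore positive or identically zero, and integration along Harnack chains gives
\begin{equation}\label{chain}
u(x)\le C\left(1+\frac{|x-y|}{\min\{d(x),d(y)\}}\right)^{C_0}u(y).
\end{equation}
They are $C^2$, with local Schauder estimates, wherever their gradient is not zero. By \eqref{KO}, $ud^\beta$ is bounded for each solution $u$ in $\Om$.

The Dirichlet problem for \eqref{E} in $\Om_\delta$ with nonnegative Lipschitz data has a solution in $C(\overline{\Om_\delta})$. Indeed $0$ is a subsolution and large constants are supersolutions, so that \cite{BMP} and the boundary regularity of \cite{LU} apply. These solutions are ordered like their data, by Lemma \ref{weak} in Appendix II.

If $d_n=d(x_n)\to0$, we denote by $T_n$ a similarity of ratio $d_n$ which sends $e_N$ to $x_n$ and $0$ to the projection of $x_n$ on $\pO$. Then $T_n^{-1}\Om\to\R^N_+$. If $u$ is a solution and $m_n>0$, the function $u\circ T_n/m_n$ solves
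\begin{equation}\label{Ek}
-\Delta_pU+a\kappa^\sigma|\nabla U|^q+b\kappa^{p/\beta}U^s=0
\end{equation}
with $\kappa=m_nd_n^\beta$. By \eqref{reg} and \eqref{chain}, a sequence of such functions which is bounded at $e_N$ is relatively compact in $C^1_{loc}(\R^N_+)$.

\subsection{Growth along the normals}

\begin{lemma}\label{growth}
There exist $\ep_0,r_0,C>0$ such that, if $u$ is a solution, $\xi\in\pO$, $0<r\le r_0$ and $u(\xi^r)\le\ep_0r^{-\beta}$, then
\[
u(\xi^t)\le C(r/t)^\gamma u(\xi^r)\qquad\forall t\in(0,r].
\]
Every $h\in\CH$ satisfies $h\le Ch(x_0)d^{-\gamma}$.
\end{lemma}

\begin{proof}
By Lemma \ref{half1} in Appendix I, there is $\theta\in(0,1)$ such that $U(\theta e_N)<\theta^{-\gamma}U(e_N)$ for all positive $p$-harmonic $U$ in $\R^N_+$. If $\ep_0$ and $r_0$ are small, it follows that $u(\xi^{\theta r})\le\theta^{-\gamma}u(\xi^r)$. Indeed, a sequence of counterexamples with $\ep_0,r_0\to0$ would converge after rescaling to a positive solution of \eqref{Ek} with $\kappa=0$ and $U(\theta e_N)\ge\theta^{-\gamma}U(e_N)$.

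Since $\gamma<\beta$, the hypothesis holds again at $\theta r$. We iterate and use \eqref{chain} for intermediate $t$. For $h\in\CH$ the same argument needs no smallness condition.
\end{proof}

With these constants we define $\CS(u)$ by condition (i) of Theorem \ref{A}. It is a closed set, and $\CR(u)$ is its complement in $\pO$. For $h\in\CH$ we put $\CS(h)=\emptyset$.

\begin{cor}\label{regular}
Let $u$ be a solution. Then $ud^\gamma$ is bounded near each point of $\CR(u)$. If $u\preceq h$ near $\xi$ for some $h\in\CH$, then $\xi\in\CR(u)$.
\end{cor}

\begin{proof}
A strict inequality $u(\xi^r)<\ep_0r^{-\beta}$ persists at nearby boundary points, so the first claim follows from Lemma \ref{growth}.

Let $\xi\in\CS(u)$. For small $t$ we have $u-2h-1\ge ct^{-\beta}$ in $B_{t/2}(\xi^t)$, and this ball contributes at least $ct^{N-p-\beta p}$ to \eqref{def}. Since $\beta p>N-p$ by Lemma \ref{half1}, the relation $u\preceq h$ fails near $\xi$.
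\end{proof}

\subsection{Boundary energy estimates}

Let $D$ be a model domain, $G\subset D$ an open set and $0<\nu\le1\le A$. A pair $(u,v)$ of nonnegative functions in $C^1(D)$ is {\it controlled in $G$}, with constants $A,\nu$, if $|G|\le A$, $d\le A$ in $G$, and the following inequalities hold in the open set $G\cap\{u>v\}$:
\begin{equation}\label{control}
\begin{gathered}
|\nabla u|\le Au/d,\qquad|\nabla v|\le Av/d,\qquad u\le Ad^{-A},\\
\Delta_pu\ge0,\qquad\Delta_pv\le Ad^{\nu-p}v^{p-1}.
\end{gathered}
\end{equation}
The constants are unchanged if we add a positive number to $v$, or divide both functions by a number larger than $1$.

Suppose that each of $u,v$ is a solution or is $p$-harmonic, and that $u\le Ad^{-A}$. By \eqref{grad}, the other conditions in \eqref{control} hold, with $\nu=\sigma(\beta-\gamma)$ and a larger $A$, as soon as
\begin{equation}\label{crit}
v\text{ is $p$-harmonic},\qquad\text{or}\qquad v\le Cd^{-\gamma}\ \text{ in }G\cap\{u>v\}.
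\end{equation}

Given a pair $(u,v)$, we write
\[
d\mu=(u/d)^pdx,\qquad E_\lambda=\{u>\lambda v\}.
\]
On $\{u>\lambda^2(v+\eta)\}$ we have $u-\lambda(v+\eta)\ge(1-1/\lambda)u$. Hence $u\preceq v$ on $O$ if and only if all the sets $\{u>\lambda(v+\eta)\}$, with $\lambda>1$ and $\eta>0$, have finite $\mu$-measure near each point of $O$. We shall also use the monotonicity inequality
\begin{equation}\label{mono}
\CM(P,Q):=\left(|P|^{p-2}P-|Q|^{p-2}Q\right)\cdot(P-Q)\ge c(|P|+|Q|)^{p-2}|P-Q|^2 .
\end{equation}

\begin{lemma}\label{cacc}
Let $(u,v)$ be controlled in $G$, with $v>0$, and let $1<\lambda<\lambda'\le2$. Let $\zeta:\R^N\to[0,1]$ be Lipschitz with compact support and $D\cap\supp\zeta\subset G$. Assume that $F=E_\lambda\cap\{\zeta>0\}$ has finite $\mu$-measure, and put $e=d^\nu+d|\nabla\zeta|$. Then for all $\ep\in(0,1]$,
\begin{equation}\label{cacc1}
(\lambda'-\lambda)^p\,\mu(E_{\lambda'}\cap\{\zeta=1\})\le C\int_F\left(\ep+\ep^{-1}e+e^p\right)d\mu ,
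\end{equation}
where $C$ depends only on $p$, $A$ and the constant in \eqref{hardy}.
\end{lemma}

\begin{proof}
Let $w=(u-\lambda v)_+$. On $F$ we have $w\le u$ and $|\nabla u|+\lambda|\nabla v|\le2Au/d$. Put $\chi_\delta=\min\{1,(d/\delta-1)_+\}$. We test the inequalities for $\Delta_pu$ and $\Delta_p(\lambda v)$ with $\chi_\delta\zeta^pw$. The term containing $\nabla\chi_\delta$ is at most $C\mu(F\cap\{d<2\delta\})$, which tends to $0$ with $\delta$. The same cut-off shows that $\zeta w\in W^{1,p}_0(D)$. Writing $\CM=\CM(\nabla u,\lambda\nabla v)$, we obtain
\[
\int_F\zeta^p\CM\,dx\le C\int_Fe\,d\mu .
\]
At points of $F$ where $|\nabla w|^p\ge\ep(u/d)^p$, we have $|\nabla u|+\lambda|\nabla v|\le2A\ep^{-1/p}|\nabla w|$, and \eqref{mono} gives $\CM\ge c\ep|\nabla w|^p$. Thus $|\nabla w|^p\le\ep(u/d)^p+C\ep^{-1}\CM$ throughout $F$. By \eqref{hardy},
\[
\int_D(\zeta w/d)^pdx\le C\int_F\left(\ep+\ep^{-1}e+e^p\right)d\mu .
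\]
Finally $w\ge(\lambda'-\lambda)u/2$ on $E_{\lambda'}$.
\end{proof}

The error $e$ is small near the boundary. This is what turns finiteness into an a priori bound.

\begin{prop}\label{key}
Let $\Theta:\R^N\to[0,1]$ be Lipschitz with compact support, and let $(u,v)$ be controlled in $G=D\cap\{\Theta>0\}$. Assume that $|\nabla\Theta|\le Ad^{\nu-1}$ a.e.\ in $G\cap\{u>v\}$, and that $u\preceq v$ on $\partial D\cap\{\Theta>0\}$. Then for each $\lambda>1$,
\[
\mu(E_\lambda\cap\{\Theta=1\})\le C,
\]
where $C$ depends only on $p,A,\nu,\lambda$ and the constant in \eqref{hardy}.
\end{prop}

\begin{proof}
We may assume $\lambda\le2$. By monotone convergence it suffices to prove the bound with $v$ replaced by $v+\eta$, uniformly in $\eta>0$. After this replacement, the function
\[
\phi(t)=\mu\left(E_{1+t(\lambda-1)}\cap\{\Theta\ge t\}\right),\qquad\tfrac12\le t\le1,
\]
is nonincreasing and finite.

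For $t<t'$ we apply Lemma \ref{cacc} with $\zeta=\min\{1,(\Theta-t)_+/(t'-t)\}$. On $F$ we have $e+e^p\le C(t'-t)^{-p}d^\nu$. Splitting $F$ according to whether $d^\nu\le\ep^2$, and using $u\le Ad^{-A}$, we get
\[
\int_Fd^\nu d\mu\le\ep^2\phi(t)+C\ep^{-k}
\]
for some $k=k(p,A,\nu)$. Therefore $\phi(t')\le C_1(t'-t)^{-2p}(\ep\phi(t)+\ep^{-k-1})$. The choice $\ep=(t'-t)^{2p}/(2C_1)$ gives
\[
\phi(t')\le\tfrac12\phi(t)+C(t'-t)^{-k'},\qquad k'=2p(k+2).
\]
We iterate this along $t_j=(1+\theta^j)/2$, where $\theta\in(0,1)$ satisfies $\theta^{-k'}<2$. This yields $\phi(1)\le2^{-j}\phi(\frac12)+C$ for all $j$, and we let $j\to\infty$.
\end{proof}

\begin{cor}\label{closed}
Let $B$ be a ball and let $D_n,D$ be model domains such that $\dist(\cdot,D_n^c)\to\dist(\cdot,D^c)$ locally uniformly. Let $(u_n,v_n)$ be controlled in $D_n\cap B$ with constants independent of $n$, and let $u_n\preceq v_n$ on $\partial D_n\cap B$. If $(u_n,v_n)\to(u,v)$ locally uniformly in $D$, then $u\preceq v$ on $\partial D\cap B$.
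\end{cor}

\begin{proof}
Apply Proposition \ref{key} with any fixed cut-off function $\Theta$ supported in $B$, and use Fatou's lemma.
\end{proof}

\noindent{\it Remark.} Let $u$ be a solution or a nonnegative $p$-harmonic function, with $u\preceq0$ on $O$. Proposition \ref{key} with $v=0$ shows that $u/d$ and $\nabla u$ are in $L^p$ near each point of $O$. Thus $u$ has zero Sobolev boundary values on $O$. Being $p$-subharmonic, it vanishes continuously there.

\subsection{A comparison principle}

We recall Stampacchia's lemma \cite{St}. If $\phi\ge0$ is nonincreasing and $\phi(t+k)\le Kk^{-r}\phi(t)^{1+\theta}$ for $t\ge t_0$ and $k>0$, then $\phi(t_0+k_0)=0$ with $k_0=C(r,\theta)(K\phi(t_0)^\theta)^{1/r}$. The hypothesis is needed only in $[t_0,t_0+k_0]$.

\begin{prop}\label{comp}
(i) Let $u$ be a solution or belong to $\CH$, and let $h\in\CH$. If $u\preceq h$ on $\pO$, then $u\le h$.\smallskip

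\noindent(ii) Let $u,v$ be solutions with $u\preceq v$ on $\CR(v)$. If $ud^\gamma$ is bounded on $\{u>\lambda v\}$ for every $\lambda>1$, then $u\le v$.
\end{prop}

\begin{proof}
(i) We test with $w=(u-\lambda(h+\eta))_+\in W^{1,p}_0(\Om)$, as in Lemma \ref{cacc}. By \eqref{mono}, $\nabla w=0$, hence $w=0$. Let $\lambda\to1$ and $\eta\to0$.

\step{(ii) Step 1: $\mu(E_\lambda)<\infty$ for every $\lambda>1$.} By \eqref{crit}, the pair $(u,\lambda v)$ is controlled in $\Om$. If $\CS(v)=\emptyset$, we use Proposition \ref{key} with $\Theta=1$ on $\Om$.

Otherwise let $\rho=\dist(\cdot,\CS(v))$. By \eqref{chain}, $v\ge c(d/\rho)^{C_0}\rho^{-\beta}$. On $E_\lambda$ we also have $v\le Cd^{-\gamma}$, so that
\[
(d/\rho)^{C_0+\beta}\le Cd^{\beta-\gamma}\qquad\text{in }E_\lambda .
\]
Take $\Theta=\min\{1,(\rho/\delta-1)_+\}$ on $\overline\Om$. Then $|\nabla\Theta|\le2/\rho\le Ad^{\nu-1}$ in $E_\lambda$, with $A$ and $\nu$ independent of $\delta$. We apply Proposition \ref{key} to $(u,\lambda v)$ and let $\delta\to0$. This gives $\mu(E_{\lambda^2})<\infty$, and $\lambda>1$ is arbitrary.

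\step{Step 2: $u-\lambda v$ is bounded above for every $\lambda>1$.} Let $1<\lambda^2\le2$ and $M\ge1$. Put $\tilde v=\lambda(v+M)$ and $\phi(t)=\mu(\{u>t\tilde v\})$ for $\lambda\le t\le\lambda^2$. By Step 1, $\phi(\lambda)\to0$ as $M\to\infty$, so we may assume $\phi\le1$.

If $u(x)>(t+k)\tilde v(x)$, then by \eqref{grad} we have $u>t\tilde v\ge1$ in the ball of center $x$ and radius $ckd(x)$. Hence $d(x)^N\le Ck^{-N}\phi(t)$. We apply Lemma \ref{cacc} to $(u,\tilde v)$ with $\zeta=1$ on $\Om$, the levels $t+k$ and $t+2k$, and $\ep=\phi(t)^{\nu/2N}$. It gives
\[
\phi(t+2k)\le Ck^{-p-1}\phi(t)^{1+\nu/2N},
\]
with $C$ independent of $M$. By Stampacchia's lemma, $u\le\lambda^3(v+M)$ for large $M$.

\step{Step 3: An energy inequality.} Suppose that $m=\sup(u-\lambda v)$ is positive for some $\lambda>1$. For $k\ge m/2$ let $w_k=(u-\lambda v-k)_+$. By Step 1 we can test with $w_k$ as in Lemma \ref{cacc}, and with $\CM=\CM(\nabla u,\lambda\nabla v)$ we get
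\[
\int_{\{w_k>0\}}\CM\,dx=\int_\Om\left(a\lambda^{-\sigma}|\lambda\nabla v|^q-a|\nabla u|^q+b\lambda^{p-1}v^s-bu^s\right)w_k\,dx .
\]
Where $\lambda^{-\sigma}|\lambda\nabla v|^q>|\nabla u|^q$, we have $\CM\ge c|\nabla v|^p$. Where $w_k>0$, we have $u^s-\lambda^{p-1}v^s\ge c>0$. Young's inequality then gives
\begin{equation}\label{top}
\int_{\{w_k>0\}}\CM\,dx+b\int_\Om w_k\,dx\le C\int_\Om w_k^{\frac p{1-\sigma}}dx .
\end{equation}
If $b>0$, this forces $w_k=0$ for $k$ close to $m$, contrary to the definition of $m$. If $p\ge2$, the same follows from \eqref{mono} and Poincar\'e's inequality.

\step{Step 4: The case $b=0$, $p<2$.} Let $\alpha=\frac{2-p}{1+\sigma}\in(0,1)$, let $\ep>0$ be small and let $k\ge m-\ep$. By Lemma \ref{touch} in Appendix II,
\[
|\nabla u|+|\nabla v|\le C(\ep d^{-2})^{\frac1{1+\sigma}}\qquad\text{in }\{w_k>0\}.
\]
Hence $\CM\ge c\ep^{-\alpha}d^{2\alpha}|\nabla w_k|^2$ in this set.

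By Step 1, $u-\lambda v$ is not identically $m$. So for small $\ep$ all the $w_k$ vanish on a fixed ball. The weighted Sobolev-Poincar\'e inequality of \cite{HS}, with $r=\frac{2N}{N-2+2\alpha}>2$, and \eqref{top} give
\[
\|w_k\|_{L^r(\Om)}^2\le C\int_\Om d^{2\alpha}|\nabla w_k|^2dx\le C\ep^{2\omega}|\{w_k>0\}|,
\]
where
\[
\omega=\frac12\left(\alpha+\frac p{1-\sigma}\right)=\frac{1+\sigma(p-1)}{1-\sigma^2}>1 .
\]
Stampacchia's lemma, applied to $\phi(k)=|\{w_k>0\}|$, yields $m\le m-\ep+C\ep^\omega$. This is false for small $\ep$.

Thus $u\le\lambda v$ for every $\lambda>1$.
\end{proof}

\section{The boundary trace}

\subsection{The regular part and moderate solutions}

The next lemma transfers boundary values between the two equations and localizes them.

\begin{lemma}\label{local}
Let $z$ be a solution or belong to $\CH$. Let $\chi:\R^N\to[0,1]$ be smooth, with $\supp\chi\cap\CS(z)=\emptyset$. There exist $h\in\CH$ and a solution $w\le h$ such that\smallskip

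\noindent(i) $h\preceq z$ on $\CR(z)$, and $h\preceq0$ on $\pO\setminus\supp\chi$;\smallskip

\noindent(ii) $w\simeq h\simeq z$ on the part of $\pO$ which lies in the interior of $\{\chi=1\}$.
\end{lemma}

\begin{proof}
Let $h_\delta$ be the $p$-harmonic function, and $w_\delta$ the solution of \eqref{E}, in $\Om_\delta$ with boundary values $\chi z$. Then $w_\delta\le h_\delta$. Put $M_\delta=\max\{1,h_\delta(x_0)\}$.

We use \eqref{chain}, \eqref{crit}, Lemma \ref{growth}, Corollary \ref{regular} and the inequality $\dist(\cdot,\pO_\delta)\le d$. They show that the following pairs are controlled in $\Om_\delta\cap B$, uniformly in $\delta$, if $B$ is a small ball centered at $\xi\in\pO$:
\[
\begin{array}{ll}
(h_\delta/M_\delta,\,z/M_\delta)&\text{if }\xi\in\CR(z),\\[1mm]
(h_\delta/M_\delta,\,0)&\text{if }\xi\notin\supp\chi,\\[1mm]
(z,\,w_\delta)&\text{if }\chi=1\text{ near }\xi .
\end{array}
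\]
In each pair the functions are continuous up to $\pO_\delta$, and the first does not exceed the second on $\pO_\delta\cap B$. So Corollary \ref{closed} applies.

If $M_\delta\to\infty$ along a sequence, a limit $h$ of $h_\delta/M_\delta$ satisfies $h(x_0)=1$ and $h\preceq0$ on the whole of $\pO$. This contradicts Proposition \ref{comp}(i). Hence $M_\delta$ remains bounded, and a subsequence of $(h_\delta,w_\delta)$ converges to some $(h,w)$. The first two pairs give (i). The third gives $z\preceq w$, and (ii) follows because $w\le h\preceq z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $\xi\in\CR(u)$, we apply Lemma \ref{local} with $z=u$ and $\chi=1$ near $\xi$, and obtain (ii). By Corollary \ref{regular}, (i) and (ii) exclude each other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For $h\in\CH$, Lemma \ref{local} with $z=h$ and $\chi=1$ gives a solution equivalent to $h$ on $\pO$. Any such solution is at most $h$ by Proposition \ref{comp}(i), hence is $O(d^{-\gamma})$. Proposition \ref{comp} then gives uniqueness, and shows that $h\le h'$ if and only if $u_h\le u_{h'}$.

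A moderate solution has no singular point, by Corollary \ref{regular}. Conversely, if $\CS(u)=\emptyset$, Lemma \ref{local} with $z=u$ and $\chi=1$ gives $h\in\CH$ with $h\simeq u$ on $\pO$. Thus $u=u_h\le h$.
\end{proof}

\subsection{Solutions with a prescribed singular set}

Local pieces of a $p$-trace cannot be added. We glue them by means of the following barriers.

\begin{lemma}\label{barrier}
Let $h\in\CH$ and let $B$ be a ball centered on $\pO$. There is a solution $W$ such that $W\preceq h$ on $\pO\cap B$, and $W\ge w$ for every moderate solution $w$ which satisfies $w\preceq h$ in a neighborhood of $\pO\cap\overline B$.
\end{lemma}

\begin{proof}
Let $W_\delta$ be the solution in $\Om_\delta$ with boundary values $h+\delta^{-1}\dist(\cdot,B)$. Then $W_\delta\ge u_h$. Put $M_\delta=\max\{1,W_\delta(x_0)\}$. Corollary \ref{closed} applies in $B$ to the pairs $(W_\delta/M_\delta,h/M_\delta)$.

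Suppose that $M_\delta\to\infty$ along a sequence. By \eqref{KO}, we have $b=0$ and $W_\delta/M_\delta\to1$. Thus $1\preceq0$ on $\pO\cap B$, which is false. Hence a subsequence of $W_\delta$ converges to a solution $W\ge u_h$ with $W\preceq h$ on $\pO\cap B$.

We claim that $\CR(W)\subset\overline B$. Corollary \ref{closed}, applied to $(k,W_\delta)$, shows that $k\preceq W$ on $\pO\setminus\overline B$ for every constant $k$. If the claim fails, Theorem \ref{A} gives $h_1\in\CH$ with $W\simeq h_1$ on a nonempty open set $O\subset\pO\setminus\overline B$. Let $h_0\in\CH$ have nonzero continuous boundary values supported in $O$. Then $kh_0\preceq h_1$ on $\pO$, so $kh_0\le h_1$ for every $k$. This is impossible.

If $w$ is as in the statement, then $w\preceq h\simeq u_h\le W$ on $\CR(W)$. Proposition \ref{comp}(ii) gives $w\le W$.
\end{proof}

For each $\xi\in\pO$ there is a positive $K_\xi\in\CH$ with $K_\xi\preceq0$ on $\pO\setminus\{\xi\}$. To obtain it, solve the $p$-Laplace equation with nonnegative data supported in $B_{1/n}(\xi)$, normalize at $x_0$, and pass to the limit with Corollary \ref{closed}.

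\begin{proof}[Proof of Theorem \ref{C}]
If $b=0$ and $\CS(u)=\pO$, then $u$ has an interior minimum and is not constant. This contradicts \eqref{chain} for the solution $u-\min u$. Hence all traces are admissible. Now let $(\CS,\tau)$ be admissible and put $\CR=\pO\setminus\CS$.

\step{Step 1: Local pieces.} Given $\xi\in\CR$, choose a ball $B$ centered at $\xi$ with $\overline B\cap\CS=\emptyset$, and $z\in\CH$ with $z\simeq\tau$ on $\pO\cap B$. Apply Lemma \ref{local} with $\chi$ supported in $B$ and equal to $1$ near $\xi$. We get a moderate solution $w$ such that
\[
w\simeq\tau\ \text{ near }\xi,\qquad w\preceq\tau\ \text{ on }\CR,\qquad w\preceq0\ \text{ near }\CS .
\]
We select countably many of these solutions, so that the corresponding neighborhoods cover $\CR$. We add the solutions $u_{kK_\xi}$, where $k\in\mathbb N$ and $\xi$ runs through a countable dense subset $\CS_0$ of $\CS$. Call the whole family $w_1,w_2,\dots$

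\step{Step 2: Gluing.} Fix $n$. For each $\xi\in\pO$ there is $h\in\CH$ such that $w_j\preceq h$ near $\xi$ for all $j\le n$. If $\xi\in\CR$ we take a local representative of $\tau$, and if $\xi\in\CS$ a large multiple of $K_\xi$. Lemma \ref{barrier} gives a solution $W_\xi\ge\max_{j\le n}w_j$ with $W_\xi\preceq h$ near $\xi$. For $\xi\in\CR$ it can be chosen independent of $n$.

Consider the solutions in $\Om_\delta$ with boundary values $\max_{j\le n}w_j$. As $\delta\downarrow0$ they increase to a solution $u_n$, and $w_j\le u_n\le W_\xi$ for all $j\le n$ and all $\xi$. By Corollary \ref{regular} and Theorem \ref{B}, $u_n$ is moderate.

The sequence $(u_n)$ is nondecreasing. It is locally bounded, by some $W_\xi$ if $\CR\ne\emptyset$ and by \eqref{KO} if $b>0$. Its limit $u$ is a $\sigma$-moderate solution.

\step{Step 3: The trace of $u$.} We have $w_j\le u\le W_\xi$ for all $j$ and all $\xi\in\CR$. Hence $u\simeq\tau$ on $\CR$ and $\CR\subset\CR(u)$.

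Suppose that some $\xi\in\CS_0$ belongs to $\CR(u)$, and let $h\in\CH$ be equivalent to $u$ near $\xi$. Then $kK_\xi\preceq h$ on $\pO$, so $kK_\xi\le h$ for every $k$, which is impossible. As $\CS(u)$ is closed, $\CS(u)=\CS$.

\step{Step 4: Minimality and uniqueness.} Let $u'=\lim u'_n$ be a $\sigma$-moderate solution and let $v$ be any solution with the same trace. Then $u'_n\preceq v$ on $\CR(v)$, so $u'_n\le v$ by Proposition \ref{comp}(ii). Hence $u'\le v$, which proves both assertions.
\end{proof}

\section{Classification of positive solutions}

In this section $u$ and $v$ are two solutions with the same trace $(\CS,\tau)$, and $\CR=\pO\setminus\CS$. By Theorem \ref{B} we may assume $\CS\ne\emptyset$, so both are positive. We shall prove that $u/v$ is bounded, and that $u\le v$ in cases (i) and (ii) of Theorem \ref{D}. Together with Theorem \ref{C}, this gives Theorem \ref{D}.

\subsection{The two-sided estimate}

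Let $d_n=d(x_n)\to0$ and $v(x_n)\le u(x_n)$. Put
\[
u_n=\frac{u\circ T_n}{u(x_n)},\qquad v_n=\frac{v\circ T_n}{u(x_n)},\qquad\kappa_n=u(x_n)d_n^\beta .
\]
A subsequence of $(u_n,v_n,\kappa_n)$ converges to a triple $(U,V,\kappa)$, which we call a {\it blow-up along $(x_n)$}. The functions $U$ and $V$ solve \eqref{Ek} in $\R^N_+$, and $U(e_N)=1$.

\begin{lemma}\label{blow}
Assume that $v(x_n)d_n^\beta\to0$. Then $U\preceq V$ on $\partial\R^N_+$. If in addition $\tau$ is finite and $u(x_n)d_n^\gamma\to\infty$, then $U\preceq0$ on $\partial\R^N_+$.
\end{lemma}

\begin{proof}
Fix $R>1$. By \eqref{chain}, for large $n$ we have $v(\xi^{d_n})<\ep_0d_n^{-\beta}$ for all $\xi\in\pO\cap T_n(B_{2R})$. These points therefore belong to $\CR$, and Lemma \ref{growth} gives
\[
vd^\beta\le C_R\,(d/d_n)^{\beta-\gamma}\qquad\text{in }\Om\cap T_n(B_R).
\]
By \eqref{grad} and \eqref{chain}, the pairs $(u_n,v_n)$ are controlled in $T_n^{-1}\Om\cap B_R$, uniformly in $n$. Corollary \ref{closed} gives the first claim.

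If $\tau\preceq h$ on $\CR$ with $h\in\CH$, we apply the same corollary to $(u_n,\,h\circ T_n/u(x_n))$. The second function tends to $0$ because $h\le Cd^{-\gamma}$.
\end{proof}

The next lemma shows that a penalized quotient cannot have its maximum where $u$ is nearly linear.

\begin{lemma}\label{pen}
Let $\theta_n>0$, $L_n\ge0$ and
\[
\Pi_n=\theta_nd^{-1/2}+L_n(ud^\gamma)^{-\frac1{2+2\gamma}} .
\]
Then $\log(u/v)-\Pi_n$ attains its maximum over $\Om$ at some point $x_n$. If $d(x_n)\to0$ and $v(x_n)\le u(x_n)$, no blow-up along $(x_n)$ has both $\kappa=0$ and $U(y)=y_N$.
\end{lemma}

\begin{proof}
The maximum exists since $\log(u/v)=O(1+|\log d|)$ by \eqref{chain}. Suppose that $\kappa_n\to0$ and $u_n\to y_N$. By Schauder estimates, $f_n=\log u_n$ converges to $\log y_N$ in $C^2$ near $e_N$. Also $d\circ T_n/d_n\to y_N$ in $C^2$ there. Hence $\Pi_n\circ T_n=t_n\pi_n$, where $t_n=\Pi_n(x_n)>0$ and $\pi_n\to y_N^{-1/2}$ in $C^2$ near $e_N$.

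The function $\log v_n-(f_n-t_n\pi_n)$ has a minimum at $e_N$. At this point, therefore,
\[
\nabla\log v_n=\nabla f_n-t_n\nabla\pi_n .
\]
By \eqref{grad} the sequence $t_n$ is bounded, so this vector equals $(1+t_n/2)e_N+o(1)$. In particular $v_n$ is $C^2$ near $e_N$.

For $P\ne0$ and $\nabla f\ne0$, set
\begin{equation}\label{AP}
\mathbb A(P)=I+(p-2)\frac{P\otimes P}{|P|^2},\qquad
\CN[f]=\tr\left(\mathbb A(\nabla f)D^2f\right)+(p-1)|\nabla f|^2 .
\end{equation}
For $z=u_n$ or $z=v_n$, the equation reads
\[
\CN[\log z]=a(\kappa_nz)^\sigma|\nabla\log z|^{1+\sigma}+b(\kappa_nz)^{p/\beta}|\nabla\log z|^{2-p}.
\]
Since $v_n(e_N)\le u_n(e_N)=1$, we obtain at $e_N$
\begin{equation}\label{small}
\CN[f_n-t_n\pi_n]-\CN[f_n]\le\CN[\log v_n]-\CN[f_n]\le C\kappa_n^\sigma t_n .
\end{equation}
On the other hand, uniformly for $t\ge0$ bounded,
\[
\frac d{dt}\CN[f_n-t\pi_n](e_N)\longrightarrow\frac d{dt}\CN[\log y_N-ty_N^{-1/2}](e_N)=\frac{(p-1)(1+2t)}4 .
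\]
So the left-hand side of \eqref{small} is at least $(p-1)t_n/8$ for large $n$. This contradicts $\kappa_n\to0$.
\end{proof}

\begin{prop}\label{bounded}
The quotient $u/v$ is bounded in $\Om$.
\end{prop}

\begin{proof}
Suppose not, and take $L_n=0$ and $\theta_n=1/n$ in Lemma \ref{pen}. Then $u(x_n)/v(x_n)\to\infty$. Hence $d_n\to0$ and $V=0$. Since $ud^\beta$ is bounded, $v(x_n)d_n^\beta\to0$. Lemma \ref{blow} gives $U\preceq0$, and Lemma \ref{half2} in Appendix I gives $\kappa=0$ and $U=y_N$. This contradicts Lemma \ref{pen}.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[End of the proof of Theorem \ref{D}]
Assume (i) or (ii). Since $\CS\ne\emptyset$, the function $ud^\gamma$ is unbounded. The number
\[
\Lambda=\lim_{M\to\infty}\ \sup\{u(x)/v(x):u(x)d(x)^\gamma>M\}
\]
is finite by Proposition \ref{bounded}. If $\Lambda\le1$, Proposition \ref{comp}(ii) gives $u\le v$. We suppose that $\Lambda>1$ and derive a contradiction.

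Call $(x_n)$ {\it extremal} if $u(x_n)d_n^\gamma\to\infty$ and $u(x_n)/v(x_n)\to\Lambda$. Then $d_n\to0$. By \eqref{chain}, $ud^\gamma\to\infty$ at $T_ny$ for each $y\in\R^N_+$. So every blow-up along an extremal sequence satisfies
\begin{equation}\label{contact}
U\le\Lambda V\ \text{ in }\R^N_+,\qquad U(e_N)=\Lambda V(e_N).
\end{equation}

\step{Step 1: If such a blow-up has $\kappa=0$, then $U=y_N$.} Lemma \ref{blow} applies. In case (i) it gives $U\preceq0$. In case (ii), \eqref{contact} implies $U=\Lambda V$, and then $U\preceq V=U/\Lambda$ gives $U\preceq0$ again. We conclude with Lemma \ref{half2}.

\step{Step 2: Some extremal sequence has $\kappa_n\to\kappa_*>0$.} Take $L_n=n$ in Lemma \ref{pen}. By the definition of $\Lambda$, we can choose $\theta_n$ so small that the maximum of $\log(u/v)-\Pi_n$ exceeds $\log\Lambda-1/n$. As $u/v$ is bounded, so is $\Pi_n(x_n)$. This forces $u(x_n)d_n^\gamma\to\infty$, and $(x_n)$ is extremal. By Step 1 and Lemma \ref{pen}, its blow-ups have $\kappa>0$.

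\step{Step 3: For some $\ep\in(0,\kappa_*)$, no extremal sequence lies in $\{ud^\beta=\ep\}$.} If $\kappa>0$, the function $\Lambda V$ is a strict classical supersolution of \eqref{Ek} wherever $\nabla V\ne0$. Thus \eqref{contact} forces $\nabla U(e_N)=0$.

If the assertion were false, a diagonal choice would give an extremal sequence with $\kappa_n\to0$ and $\nabla u_n(e_N)\to0$. This contradicts Step 1. Consequently there exist $\lambda\in(1,\Lambda)$ and a small $r>0$ such that
\begin{equation}\label{shell}
u\le\lambda v\qquad\text{on }\{ud^\beta=\ep,\ d\le r\}.
\end{equation}

\step{Step 4: Conclusion.} Let $Z=\{ud^\beta>\ep,\ d<r\}$. In $Z$ we have $v\ge cd^{-\beta}$ by Proposition \ref{bounded}, hence $|\nabla v|\le Cv^{1+1/\beta}$ by \eqref{grad}. Since $(1+1/\beta)(p-q)=1$ and $(1+1/\beta)p=s+1$, it follows that
\[
|\nabla v|^p/v\le C\min\{|\nabla v|^q,v^s\}\le C'H(v,\nabla v)\qquad\text{in }Z .
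\]
Let $M=1+\max_{d\ge r}u$ and $f(t)=\lambda(t+M)^{1+\eta}$, with $\eta>0$. Then $f'\ge\lambda$ and $f(t)\ge tf'(t)/(1+\eta)$. At points of $Z$ where $\nabla v\ne0$,
\begin{align*}
\Delta_pf(v)&=f'(v)^{p-1}\Big(H(v,\nabla v)+(p-1)\eta\frac{|\nabla v|^p}{v+M}\Big)\le(1+C\eta)f'(v)^{p-1}H(v,\nabla v),\\
H(f(v),\nabla f(v))&\ge\lambda^\sigma(1+\eta)^{-s}f'(v)^{p-1}H(v,\nabla v).
\end{align*}
So $f(v)$ is a strict supersolution at these points if $\eta$ is small.

By \eqref{shell} and the choice of $M$, we have $u\le f(v)$ on $\partial Z\cap\Om$. Also $u-f(v)\to-\infty$ as $d\to0$ in $Z$, since $u\le Cv$ and $v\to\infty$. Lemma \ref{weak} gives $u\le f(v)$ in $Z$. Letting $\eta\to0$, we obtain $u\le\lambda(v+M)$ in $Z$. Along the sequence of Step 2 this yields $\Lambda\le\lambda$, a contradiction.
\end{proof}

\noindent{\it Remark.} Assumptions (i) and (ii) enter only in Step 1. Uniqueness for all traces in dimension $N$ would follow from this special case of the strong comparison principle: two positive $p$-harmonic functions in $\R^N_+$ which satisfy \eqref{contact} with $\Lambda>1$, and $U\preceq V$ on the boundary, are proportional.

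\section{Appendix I: Positive solutions in a half space}

\begin{lemma}\label{half1}
Every positive $p$-harmonic function $U$ in $\R^N_+$ satisfies
\[
U(te_N)\le C(N,p)\,t^{-\beta_*}U(e_N)\qquad\forall t\in(0,1].
\]
In particular $\beta p>N-p$.
\end{lemma}

\begin{proof}
By Harnack's inequality, $U(x+te_N)\ge cU(te_N)$ when $x_N\ge0$ and $|x|=t$. Since $\Psi_*$ vanishes on the flat boundary and at infinity, comparison gives
\[
U(x+te_N)\ge cU(te_N)\,t^{\beta_*}\Psi_*(x)\qquad\text{for }x\in\R^N_+,\ |x|\ge t .
\]
Take $x=e_N$ and use Harnack's inequality again. If $p<N$, the choice $U=|x|^{\frac{p-N}{p-1}}$ shows that $\beta>\beta_*\ge\frac{N-p}{p-1}$. If $p\ge N$ the last claim is trivial.
\end{proof}

\begin{lemma}\label{half2}
Let $\kappa\ge0$ and let $U$ be a positive solution of \eqref{Ek} in $\R^N_+$ with $U(e_N)=1$. If $U\preceq0$ on $\partial\R^N_+$, then $\kappa=0$ and $U=y_N$.
\end{lemma}

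\begin{proof}
Suppose $\kappa>0$. By \eqref{KO} there is a constant $\ell\ge0$ such that $|U-\ell|\le Cy_N^{-\beta}$. For $R\ge1$ we apply Proposition \ref{key} to the pair $(U(R\,\cdot)/(\ell+R^{-\beta}),\,0)$ and get
\[
\int_{B_1\cap\R^N_+}\left(\frac{U(Ry)}{y_N}\right)^pdy\le C(\ell+R^{-\beta})^p .
\]
Letting $R\to\infty$, Fatou's lemma shows that $\ell=0$. But then
\[
\int_{B_R\cap\R^N_+}(U/y_N)^pdy\le CR^{N-p-\beta p}\to0,
\]
which is absurd.

Thus $U$ is $p$-harmonic. It vanishes continuously on $\partial\R^N_+$, by the remark after Corollary \ref{closed}. By the scale invariant H\"older estimate of Lewis and Nystr\"om \cite{LN}, the oscillation of $\log(U/y_N)$ in $B_r\cap\R^N_+$ is at most $C(r/R)^c$ for all large $R$. Hence $U/y_N$ is constant.
\end{proof}

\section{Appendix II: Comparison near critical points}

The absorption term need not be Lipschitz in $\nabla u$ or strictly increasing in $u$, so we prove the two comparison results used above.

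\begin{lemma}\label{weak}
Let $u,v$ be solutions in a bounded open set $G$. Let $V=f(v)$, where $f\in C^2([0,\infty))$, $f\ge0$ and $f'>0$. Assume that $\Delta_pV<H(V,\nabla V)$ wherever $\nabla v\ne0$, and that $\limsup(u-V)\le0$ at $\partial G$. Then $u\le V$ in $G$.
\end{lemma}

The differential inequality holds for $f(t)=\lambda t$ with $\lambda>1$. Letting $\lambda\to1$ gives the usual comparison principle for solutions.

\begin{proof}
Suppose that $u-V$ has a positive maximum. It is attained on a compact set $F\subset G$. Let $K\subset G$ be a compact neighborhood of $F$, and for small $y$ put
\[
m(y)=\max_{x\in K}\,(u(x+y)-V(x)).
\]
This maximum is positive and is attained only at interior points $x$ of $K$. At such a point $\nabla u(x+y)=\nabla V(x)$. This vector $P$ must vanish, for otherwise
\[
H(u(x+y),P)=\Delta_pu(x+y)\le\Delta_pV(x)<H(V(x),P),
\]
although $u(x+y)>V(x)$.

The function $m$ is Lipschitz, and $m-u(x+\cdot)$ has a minimum at $y$. Hence $\nabla m=0$ wherever it exists, and $m$ is constant near $0$. For $x\in F$ and small $y$ we deduce
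\[
u(x+y)\le u(x),\qquad V(x-y)\ge V(x).
\]
The $p$-subharmonic function $u$ is then a positive constant near $x$, which forces $b=0$. By \eqref{reg} applied to $v-v(x)$, the function $v$ is also constant near $x$. So the nonempty compact set $F$ is open, which is impossible.
\end{proof}

\begin{lemma}\label{touch}
Assume $b=0$. Let $u,v$ be solutions in $\Om$, and let $\lambda>1$ and $m\in\R$ be such that $g=\lambda v+m-u\ge0$. Then
\[
|\nabla u|+|\nabla v|\le C\left(g\,d^{-2}\right)^{\frac1{1+\sigma}}\qquad\text{in }\Om,
\]
where $C=C(N,p,q,a,\lambda)$.
\end{lemma}

\begin{proof}
The estimate is invariant under the scaling $u\mapsto r^\beta u(r\,\cdot)$. It is therefore enough to prove it at the origin when $d(0)=3$. Put $V=\lambda v+m$. By \eqref{KO}, $|\nabla u|+|\nabla V|\le L$ in $\overline B_2$.

\step{Step 1: A two-point inequality.} Let $\ell=1+1/\sigma$ and $\varphi(x)=\delta(1-|x|^2)^2$, with $\delta>0$ small. Then $|\nabla\varphi|+|\nabla\varphi|^2/\varphi+|D^2\varphi|\le C\delta$ in $B_1$. We claim that
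\begin{equation}\label{two}
u(y)-V(x)\le\Phi(x,y):=\frac{|y-x|^\ell}{\ell\,\varphi(x)^{\ell-1}}\qquad\forall x\in B_1,\ y\in\overline B_2 .
\end{equation}
Since $u(y)-V(x)\le L|y-x|$, any pair violating \eqref{two} satisfies $0<|y-x|\le C\varphi(x)$. So if the claim fails, $u(y)-V(x)-\Phi(x,y)$ has a positive maximum at an interior point with $y\ne x$.

At this point let $P=\nabla u(y)$ and $Q=\nabla V(x)$. The first order conditions give
\[
|y-x|=\varphi|P|^\sigma,\qquad\Phi=\frac\varphi\ell|P|^{1+\sigma},\qquad Q-P=\frac{\ell-1}\ell|P|^{1+\sigma}\nabla\varphi .
\]
Thus $P\ne0$ and $|Q-P|\le C\delta|P|$. Hence $u$ is $C^2$ near $y$, $V$ is $C^2$ near $x$, and in the notation \eqref{AP},
\[
\tr(\mathbb A(P)D^2u(y))=a|P|^{1+\sigma},\qquad\tr(\mathbb A(Q)D^2V(x))=a\lambda^{-\sigma}|Q|^{1+\sigma}.
\]
Let $X_i$ and $Y_i$ be the columns of $\mathbb A(Q)^{1/2}$ and $\mathbb A(P)^{1/2}$. Then
\[
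|X_i-Y_i|\le C\frac{|Q-P|}{|P|}\le C|y-x|\frac{|\nabla\varphi|}\varphi .
\]
The second derivative of $t\mapsto\Phi(x+tX_i,y+tY_i)$ at $0$ is therefore at most
\[
C\Phi\left(\frac{|X_i-Y_i|^2}{|y-x|^2}+\frac{|\nabla\varphi|^2}{\varphi^2}+\frac{|D^2\varphi|}\varphi\right)\le C\delta|P|^{1+\sigma}.
\]
Summing the second order conditions over $i$, we get
\[
a|P|^{1+\sigma}-a\lambda^{-\sigma}|Q|^{1+\sigma}\le C\delta|P|^{1+\sigma}.
\]
This is false for small $\delta$, which proves \eqref{two}.

\step{Step 2: End of the proof.} Let $0<r\le\frac12$. By \eqref{two}, the functions $V(0)+Cr^\ell-u$ and $V-u(0)+Cr^\ell$ are nonnegative in $B_r$. Both equal $g(0)+Cr^\ell$ at the origin, and both satisfy $|\Delta_pz|\le C|\nabla z|^{p-1}$. By \eqref{reg},
\[
|\nabla u(0)|+|\nabla V(0)|\le C\,(g(0)+r^\ell)/r .
\]
If $0<g(0)\le2^{-\ell}$, we take $r=g(0)^{1/\ell}$ and note that $1-1/\ell=1/(1+\sigma)$. If $g(0)=0$ we let $r\to0$. If $g(0)>2^{-\ell}$ the bound $L$ suffices.
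\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BB} G. Barles, J. Busca, {\it Existence and comparison results for fully nonlinear degenerate elliptic equations without zeroth-order term}, Comm. Partial Differential Equations {\bf 26} (2001), 2323--2337.

\bibitem{BBV} M.-F. Bidaut-V\'eron, R. Borghol, L. V\'eron, {\it Boundary Harnack inequality and a priori estimates of singular solutions of quasilinear elliptic equations}, Calc. Var. Partial Differential Equations {\bf 27} (2006), 159--177.

\bibitem{BGV1} M.-F. Bidaut-V\'eron, M. Garcia-Huidobro, L. V\'eron, {\it Local and global properties of solutions of quasilinear Hamilton-Jacobi equations}, J. Funct. Anal. {\bf 267} (2014), 3294--3331.

\bibitem{BGV2} M.-F. Bidaut-V\'eron, M. Garcia-Huidobro, L. V\'eron, {\it Boundary singularities of positive solutions of quasilinear Hamilton-Jacobi equations}, Calc. Var. Partial Differential Equations {\bf 54} (2015), 3471--3515.

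\bibitem{BMP} L. Boccardo, F. Murat, J.-P. Puel, {\it R\'esultats d'existence pour certains probl\`emes elliptiques quasilin\'eaires}, Ann. Scuola Norm. Sup. Pisa (4) {\bf 11} (1984), 213--235.

\bibitem{BoV} R. Borghol, L. V\'eron, {\it Boundary singularities of solutions of $N$-harmonic equations with absorption}, J. Funct. Anal. {\bf 241} (2006), 611--637.

\bibitem{Ca} L. Caffarelli, {\it A Harnack inequality approach to the regularity of free boundaries. Part I}, Rev. Mat. Iberoamericana {\bf 3} (1987), 139--162.

\bibitem{DK} E. B. Dynkin, S. E. Kuznetsov, {\it Fine topology and fine trace on the boundary associated with a class of semilinear differential equations}, Comm. Pure Appl. Math. {\bf 51} (1998), 897--936.

\bibitem{Ha} T. Hara, {\it Boundary Harnack principle for $p$-harmonic functions on uniform domains}, arXiv:2612.00618 (2026).

\bibitem{HS} R. Hurri-Syrj\"anen, {\it An improved Poincar\'e inequality}, Proc. Amer. Math. Soc. {\bf 120} (1994), 213--222.

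\bibitem{IL} H. Ishii, P.-L. Lions, {\it Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations {\bf 83} (1990), 26--78.

\bibitem{LU} O. A. Ladyzhenskaya, N. N. Ural'tseva, {\it Linear and Quasilinear Elliptic Equations}, Academic Press, 1968.

\bibitem{LG} J.-F. Le Gall, {\it A probabilistic Poisson representation for positive solutions of $\Delta u=u^2$ in a planar domain}, Comm. Pure Appl. Math. {\bf 50} (1997), 69--103.

\bibitem{Le1} J. L. Lewis, {\it Note on a theorem of Wolff}, in: Holomorphic Functions and Moduli I, Springer, 1988, 93--100.

\bibitem{Le2} J. L. Lewis, {\it Uniformly fat sets}, Trans. Amer. Math. Soc. {\bf 308} (1988), 177--196.

\bibitem{LN} J. L. Lewis, K. Nystr\"om, {\it Boundary behavior and the Martin boundary problem for $p$ harmonic functions in Lipschitz domains}, Ann. of Math. {\bf 172} (2010), 1907--1948.

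\bibitem{Ma} J. J. Manfredi, {\it $p$-harmonic functions in the plane}, Proc. Amer. Math. Soc. {\bf 103} (1988), 473--479.

\bibitem{MN} M. Marcus, P.-T. Nguyen, {\it Positive solutions of quasilinear elliptic equations with subquadratic growth in the gradient}, arXiv:1311.7519.

\bibitem{MV} M. Marcus, L. V\'eron, {\it The boundary trace of positive solutions of semilinear elliptic equations: the subcritical case}, Arch. Rational Mech. Anal. {\bf 144} (1998), 201--231.

\bibitem{NV} T. Nguyen-Phuoc, L. V\'eron, {\it Boundary singularities of solutions to elliptic viscous Hamilton-Jacobi equations}, J. Funct. Anal. {\bf 263} (2012), 1487--1538.

\bibitem{PV} A. Porretta, L. V\'eron, {\it Separable $p$-harmonic functions in a cone and related quasilinear equations on manifolds}, J. Eur. Math. Soc. {\bf 11} (2009), 1285--1305.

\bibitem{St} G. Stampacchia, {\it Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier {\bf 15} (1965), 189--258.

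\bibitem{To} P. Tolksdorf, {\it Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations {\bf 51} (1984), 126--150.

\bibitem{Tr} N. S. Trudinger, {\it On Harnack type inequalities and their application to quasilinear elliptic equations}, Comm. Pure Appl. Math. {\bf 20} (1967), 721--747.

\bibitem{Va} J. L. V\'azquez, {\it An a priori interior estimate for the solutions of a nonlinear problem representing weak diffusion}, Nonlinear Anal. {\bf 5} (1981), 95--103.

\bibitem{Wo} T. H. Wolff, {\it Gap series constructions for the $p$-Laplacian}, J. Anal. Math. {\bf 102} (2007), 371--394.

\end{thebibliography}
\end{document}
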